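# Beyond the Benchmarks: NMR Spectra Are Complete for One Clean Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search for a useful application of early quantum computers has long pointed to chemistry, and nuclear magnetic resonance (NMR) spectra are among the leading candidates. So far the case for them has rested on the cost of particular classical solvers. We prove that estimating the ordinary liquid-state NMR spectrum at one frequency, to inverse-polynomial accuracy, is complete for the one-clean-qubit class DQC1. The problem is taken in its standard form: a static Hamiltonian with chemical shifts and isotropic two-spin couplings, infinite temperature, and the total transverse magnetization as the signal. Hardness already holds for a spin ladder attached to a head group of logarithmic size. A quantum computer with one pure qubit therefore solves this task in polynomial time, and no classical computer does unless it can simulate all of DQC1. The result concerns worst-case spin systems and assumes accurate quantum gates.

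## 1 Introduction

Noisy intermediate-scale quantum (NISQ) processors [1] have prompted a wide search for problems that are both useful and classically hard. In a position paper, Hegde et al. [2] argue that such a "killer app" is most likely to be an inherently quantum problem from chemistry. Their main example of co-design is a processor built to simulate nanoscale NMR [3]. They offer this as a strategy and do not prove that any of their candidates is hard.

NMR is a natural test of that position. Spin dynamics has been proposed as a quantum subroutine for inferring molecular parameters [4, 5], and spectra have been computed on quantum hardware [6, 7]. On the other side, Fratus et al. [8] ask whether a quantum computer can beat a classical one at this task, and find that a classical cluster solver does well on the molecules they test. Benchmarks cannot decide whether some efficient classical method works for every spin system.

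We classify the complexity of that question. The paper contributes:

1. A proof that the liquid-state NMR spectrum is DQC1-complete.
2. A construction that stores an arbitrary circuit in the couplings of a ladder, and runs it with static, isotropic, two-spin interactions and no prepared spins.
3. A resulting limit on classical predictors of spectra, including trained ones.

## 2 On the complexity of a candidate killer app

**The task.** In the rotating frame, $n$ spin-½ nuclei of one isotope in a liquid have the Hamiltonian

$$H=\sum_a\omega_aS_a^z+\sum_{a<b}J_{ab}\,\mathbf S_a\cdot\mathbf S_b .\tag{1}$$

Let $F^\pm=\sum_a\sigma_a^\pm$. At high temperature, the signal after one pulse is proportional to the free induction decay

$$C(t)=2^{-n}\operatorname{tr}\big[e^{iHt}F^-e^{-iHt}F^+\big].$$

The spectrum with linewidth $\gamma$ is $I(\omega)=\gamma\operatorname{Re}\int_0^\infty e^{(i\omega-\gamma)t}C(t)\,dt$.

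We also need spectra of other operators. Put $\langle A,B\rangle=2^{-n}\operatorname{tr}A^\dagger B$ and $\operatorname{ad}_H=[H,\cdot\,]$, and define

$$I_{H,F}(\omega)=-\gamma\operatorname{Im}\big\langle F,(\omega+i\gamma-\operatorname{ad}_H)^{-1}F\big\rangle
=2^{-n}\sum_{i,j}\frac{\gamma^2\,|\langle j|F|i\rangle|^2}{\gamma^2+(\omega-E_j+E_i)^2},\tag{2}$$

where $|i\rangle$ and $E_i$ are the eigenvectors and eigenvalues of $H$. Then $I=I_{H,F^+}$ and $\langle F^+,F^+\rangle=n/2$.

An instance of **NMR Spectrum** consists of rational numbers $\omega_a$, $J_{ab}$, $\omega$, $\gamma>0$ and $I_-<I_+$. It also contains an integer $B$, written in unary, that bounds $n$, $|\omega_a|$, $|J_{ab}|$, $|\omega|$, $\gamma$, $1/\gamma$ and $1/(I_+-I_-)$. One must decide whether $I(\omega)\ge I_+$ or $I(\omega)\le I_-$, given that one of the two holds.

**The class.** DQC1 [9] contains the promise problems decided, with an inverse-polynomial gap in acceptance probability, by polynomial-size circuits whose input is one pure qubit and otherwise maximally mixed. Circuits and reductions are generated in classical polynomial time. We use two known facts [9, 10].

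- Allowing logarithmically many pure qubits does not change the class.
- The following problem is complete. Given an $m$-qubit circuit $U$ and thresholds $\mu_-<\mu_+$ with an inverse-polynomial gap, decide whether $\mu=2^{-m}\operatorname{Re}\operatorname{tr}U$ is at least $\mu_+$ or at most $\mu_-$.

**Theorem 1.** *NMR Spectrum is DQC1-complete under polynomial-time many-one reductions. It remains hard when $B$ is polynomial in $n$ and the spins consist of a head of $O(\log n)$ spins and a two-leg ladder with these properties:*

- *All ladder spins have chemical shift zero.*
- *Ladder spins couple only within a rung and between adjacent rungs.*
- *The only other couplings to the ladder join its first rung to two spins of the head.*

**Corollary 2.** *Unless DQC1 ⊆ BPP, no randomized polynomial-time algorithm estimates $I(\omega)$, or $C(t)$ at polynomial times, to arbitrary inverse-polynomial error for all Hamiltonians (1) with polynomially bounded parameters. Unless DQC1 ⊆ P/poly, no family of polynomial-size Boolean circuits does so. The latter covers polynomial-size, finite-precision neural networks, however long they are trained.*

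**Earlier work.** Spectral sums are known to be DQC1-hard for Hamiltonians with logarithmic-body terms [11, 12, 13]. Cade and Montanaro [12] identified the obstacle to constant locality: a normalized trace counts all the invalid states of a local clock. Lowe et al. [14] reach constant locality by normalizing with the dimension of a low-energy subspace, which is not an infinite-temperature average. Multi-time correlators are treated in [15].

The closest results concern fermionic impurity models at infinite temperature. Jiang et al. [16] prove DQC1-completeness for time-dependent Hamiltonians. Trowbridge [17, Theorem 7] proves it for static Hamiltonians, with logarithmically many impurity orbitals and general impurity observables. There the circuit is stored in an impurity Hamiltonian with logarithmic-body terms.

Theorem 1 is static, two-body and at infinite temperature all at once. It also fixes the interaction and the observable to those of the experiment. We know of no earlier hardness theorem for the NMR spectrum.

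**The quantum algorithm.** We have $|C(t)|\le n/2$ and $|C'(t)|\le n\|H\|$. Hence the integral defining $I(\omega)$ can be replaced, to any inverse-polynomial accuracy, by a Riemann sum over polynomially many times of polynomial size. Expand $F^\pm$ in Pauli operators and approximate $e^{\pm iHt}$ by a product formula [18]. This gives

$$I(\omega)\approx\sum_jw_j\,2^{-n}\operatorname{Re}\operatorname{tr}U_j,$$

with polynomially many polynomial-size circuits $U_j$ and weights $w_j\ge0$ of polynomial sum. All phases are absorbed in the $U_j$.

Use logarithmically many mixed qubits to select $j$ with probability proportional to $w_j$, up to inverse-polynomial error, and run the Hadamard test on $U_j$. The selection needs only logarithmically many clean work qubits. This proves membership in DQC1. The same Riemann sum shows that Corollary 2 follows from Theorem 1.

**Plan of the hardness proof.** Section 3 turns a circuit into a sequence of frequency jumps of one fermionic mode. Section 4 realizes the other modes in a ladder and generates the jumps with a static clock. Section 5 shows that the resonance of one probe spin selects the valid starting state of the head, and that the height of this resonance reveals $\mu$.

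## 3 Circuits & Pulses

Fix $U$ and $-1\le\mu_-<\mu_+\le1$, and set $\varepsilon=(\mu_+-\mu_-)/100$. Let $s$ bound $m$, the number of gates and $1/\varepsilon$. From now on, "polynomial" means polynomial in $s$. In products of unitaries, later factors stand to the left.

**Averaging.** We need two forms of the standard secular approximation. Let $\Gamma$ be Hermitian with integer eigenvalues. Every operator splits as $Y=\sum_\kappa Y_\kappa$ with $[\Gamma,Y_\kappa]=\kappa Y_\kappa$. We call $\kappa$ the frequency of $Y_\kappa$, and $Y_0$ the secular part of $Y$.

**Lemma 3.** *Let $V$ be Hermitian.*

*(a) If $\Lambda$ is a positive multiple of $2\pi$, then $\|e^{-i(\Lambda\Gamma+V)}-e^{-iV_0}\|\le2\pi\|V\|^2/\Lambda$.*

*(b) For every integer $\kappa$ and $\Delta>0$, with $b=\gamma+2\|V\|$,*

$$|I_{\Delta\Gamma+V,F}(\kappa\Delta)-I_{V_0,F_\kappa}(0)|\le\frac{4b^2\langle F,F\rangle}{\gamma\Delta}.$$

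*Proof.* (a) Let $t_0=2\pi/\Lambda$, so that $e^{-i\Lambda\Gamma t_0}=1$. In the interaction picture, the average of $V$ over this period is $V_0$. Both $e^{-i(\Lambda\Gamma+V)t_0}$ and $e^{-iV_0t_0}$ are therefore within $\|V\|^2t_0^2/2$ of $1-iV_0t_0$. Add the errors of the $1/t_0$ periods.

(b) Put $\mathcal K=\operatorname{ad}_\Gamma-\kappa$ and $\mathcal V=\operatorname{ad}_V$, and let $P$ project onto $\ker\mathcal K$. Define

$$R=(i\gamma-\Delta\mathcal K-\mathcal V)^{-1},\qquad R_0=P(i\gamma-P\mathcal VP)^{-1}P .$$

Both have norm at most $1/\gamma$. Since $\Delta\mathcal KR=(i\gamma-\mathcal V)R-1$ and $\mathcal K$ has integer spectrum,

$$\|(1-P)R\|\le\|\mathcal KR\|\le 2b/(\gamma\Delta).$$

The identity $P(i\gamma-\mathcal V)R=P$ gives $PR=R_0+R_0\mathcal V(1-P)R$. Hence $\|R-R_0\|\le4b^2/(\gamma^2\Delta)$. Finally, $PF=F_\kappa$, and $P\mathcal VP=\operatorname{ad}_{V_0}$ on the range of $P$. Now apply (2). ∎

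**Gates through a hub.** For fermionic modes write

$$N_a=c_a^\dagger c_a,\qquad Z_a=1-2N_a,\qquad A_{ab}=c_a^\dagger c_b-c_b^\dagger c_a .$$

Take a *hub* mode $h$ and $K$ *ports* $0,\dots,K-1$. Ports $0$ and $1$ are called $u$ and $v$, and the others are *data modes*. Set

$$B_u=Z_vA_{hu},\qquad B_k=A_{hk}\quad(k\ne u).$$

The factor $Z_v$ will come from a branch point in the coupling graph. Brod and Childs [19] showed that such branch points make XY interactions universal.

Let $\rho$ be the state in which $u,v,h$ are occupied and every other mode is independently occupied with probability $3/4$.

**Lemma 4.** *In polynomial time one can compute polynomially bounded powers of two $M\ge K\ge s$, an angle $\theta=\pi/Q$ with $Q$ a polynomially bounded integer, and bits $b_0,\dots,b_{M-1}$, such that*

$$W=\prod_{j=0}^{M-1}\exp\big(2\theta\, b_jB_{j\bmod K}\big)\quad\text{satisfies}\quad|\operatorname{tr}(\rho W)-\mu|\le\varepsilon .$$

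*Proof.* For a set $S$ of qubits or modes, write $Z_S=\prod_{a\in S}Z_a$.

*Step 1: real gates.* Compile $U$, to error $\varepsilon/3$, into gates $e^{i\phi Y_j}$ and $e^{i\phi Z_S}$ with $|S|\le2$. The empty set supplies global phases. Add a qubit $0$ and replace each $e^{i\phi Z_S}$ by $e^{i\phi Y_0Z_S}$, the usual reduction to real amplitudes.

On the two eigenspaces of $Y_0$, the new circuit is the old one and its complex conjugate. Its normalized trace is therefore within $\varepsilon/3$ of $\mu$. All its gates have the form $e^{i\phi Y_jZ_S}$ with $j\notin S$ and $|S|\le2$.

*Step 2: qubits in random modes.* Give each qubit a block of $r$ pairs $(a,a')$ of consecutive data modes. Call a pair *live* if it holds exactly one particle, and *dead* otherwise. A live pair is a qubit on which $A_{aa'}=iY$ and $N_a-N_{a'}=Z$. Both operators vanish on a dead pair.

We use the first live pair of each block. Let $\Pi_a$ project onto the states in which all pairs before $(a,a')$ in its block are dead. Replace

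$$iY_j\ \text{ by }\sum_{(a,a')\in\text{block }j}\Pi_aA_{aa'},\qquad
Z_j\ \text{ by }\sum_{(a,a')\in\text{block }j}\Pi_a(N_a-N_{a'}).$$

Call the resulting unitary circuit $O$. It preserves the pattern of live pairs and the contents of the dead ones. Given these, $\rho$ is maximally mixed on the live pairs. If every block has a live pair, $O$ acts as the circuit of Step 1 on the first ones.

Under $\rho$, each pair is live with probability $3/8$. The encoding therefore changes the normalized trace by at most $2(m+1)(5/8)^r$. This is at most $\varepsilon/3$ for some $r=O(\log s)$.

Each gate generator is now a sum $\sum_aD_aA_{aa'}$. Here $D_a$ is diagonal and depends on at most $6r$ modes, none of them $a$ or $a'$. Different terms have product zero, so they commute. Expand each $D_a$ into at most $2^{6r}$ operators $Z_S$. This writes $O$ as a polynomial-length product of gates

$$\exp(\phi Z_SA_{ab}),\qquad a,b\notin S,\tag{3}$$

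on the data modes.

*Step 3: routing through the hub.* Conjugation by $e^{(\pi/2)A_{ab}}$ exchanges modes $a$ and $b$ up to sign. For a data mode $i$, the gates $e^{\phi B_k}$ therefore generate $e^{\phi A_{vi}}$, and then $e^{\phi Z_iA_{hu}}$. Since $e^{\pm\pi A_{hu}}=Z_hZ_u$, they also generate

$$C_i=\exp\!\big(\tfrac\pi2(Z_i-Z_v)A_{hu}\big)=(-1)^{(N_i+N_v)(N_h+N_u)} .$$

For a data mode $b\neq i$ we have $C_iA_{hb}C_i=Z_iZ_vA_{hb}$.

Conjugate $e^{\phi A_{hb}}$ by $C_i$ for all $i\in S$, and then by $e^{(\pi/2)A_{ha}}$. The result is $\exp(\pm\phi Z_SZ_v^{|S|}A_{ab})$, with a known sign. This operator preserves $N_v$. On $N_v=1$ it equals (3) after a choice of the sign of $\phi$. Thus, on the support of $\rho$, the circuit $O$ equals a polynomial-length product of gates $e^{\phi B_k}$.

*Step 4: a fixed order.* Round all angles to multiples of $2\theta$, with $Q$ large enough that the total error is at most $\varepsilon/3$. Because $e^{2\pi B_k}=1$, every gate is a power of $e^{2\theta B_k}$ with exponent in $\{0,\dots,Q-1\}$. Visit the ports cyclically, and set $b_j=1$ whenever the next required factor belongs to the current port. Unused data modes and zero bits pad $K$ and $M$. ∎

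**Storing the program.** We address modes by resonance, as in boundary control of spin chains [20, 21]. Storing a circuit in the frequencies of a bath also appears, at low temperature, in [17, Theorem 8].

Give port $k$ the level $e_k=k$ and the coupling $g_k=\theta$. For each $j$ with $b_j=0$, add a *marker* mode with level $M+j$ and coupling $\pi$. In $\rho$, markers are also independently occupied with probability $3/4$.

Put $T_k=c_h^\dagger c_k+c_k^\dagger c_h$, multiplied by $Z_v$ when $k=u$. For an integer $f$ define

$$H_{\rm line}(f)=\Lambda\Big(fN_h+\sum_ke_kN_k\Big)+\sum_kg_kT_k,\tag{4}$$

where the sums run over ports and markers. There are $\tau=4M$ time slots of unit length, with

$$f_{4j}=f_{4j+2}=j\bmod K,\qquad f_{4j+1}=f_{4j+3}=M+j .$$

This schedule does not depend on the bits $b_j$.

**Lemma 5.** *For a polynomially bounded multiple $\Lambda$ of $2\pi$, the product $U_{\rm line}=\prod_{\sigma=0}^{\tau-1}e^{-iH_{\rm line}(f_\sigma)}$ satisfies $|\operatorname{tr}(\rho U_{\rm line})-\mu|\le2\varepsilon$.*

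*Proof.* The last sum in (4) has norm at most $2\pi M$, and the levels $e_k$ are distinct. By Lemma 3(a), a slot implements $e^{-ig_kT_k}$ if some mode has $e_k=f_\sigma$, and the identity otherwise. The total error is at most $32\pi^3M^3/\Lambda$, which we make at most $\varepsilon$.

Conjugation by $i^{N_h}$ preserves $\rho$ and sends $-iT_k$ to $B_k$ for every port. After this conjugation, slots $4j$ and $4j+2$ each apply $e^{\theta B_{j\bmod K}}$.

If $b_j=1$, the other two slots do nothing, and the net gate is $e^{2\theta B_{j\bmod K}}$. If $b_j=0$, each of the other two slots applies $e^{-i\pi T_q}=Z_hZ_q$, where $q$ is the marker. This operator anticommutes with $B_{j\bmod K}$, so the four slots multiply to the identity, whatever the state of $q$. The full product is $W$. ∎

## 4 Co-design of a Hard Molecule

We now build (4) and its schedule from spins. For a spin, $N_a=S_a^z+\frac12$.

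**From modes to a chain.** Let $\ell$ be the number of data modes and markers. We apply the standard chain mapping [22] to them. The vectors $(g_ke_k^j)_k$, $0\le j<\ell$, are independent, because the levels are distinct and the couplings are nonzero. Gram–Schmidt orthogonalization turns them into a real orthonormal basis of *sites* $1,\dots,\ell$.

In this basis $\operatorname{diag}(e_k)$ is tridiagonal. Call its diagonal entries $\alpha_j$ and its off-diagonal entries $\beta_j$; all have modulus at most $2M$. The hub couples only to site $1$, with strength $g=(\sum_kg_k^2)^{1/2}$, the sum running over these $\ell$ modes. Since each $g_k/\pi$ is rational, the numbers $\alpha_j$ and $\beta_j^2$ are rational and can be computed exactly in polynomial time.

Apply the Jordan–Wigner transformation in the order $u,v,h,1,\dots,\ell$. The factor $Z_v$ in $T_u$ cancels the only string. Thus (4) describes hard-core particles, with

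- site energies $0,\Lambda,\Lambda f$ on $u,v,h$, and $\Lambda\alpha_j$ on site $j$;
- hopping $\theta$ on the edges $uh$ and $vh$;
- hopping $g$ between $h$ and $1$, and $\Lambda\beta_j$ between $j$ and $j+1$.

**From a chain to a ladder.** The sites $u$ and $v$ will be single spins. Each site $a\in\{h,1,\dots,\ell\}$ will be a *rung* of two spins $a',a''$, with

$$Q_a=\mathbf S_{a'}\cdot\mathbf S_{a''}+\tfrac34,\qquad \mathbf L_a=\mathbf S_{a'}-\mathbf S_{a''},\qquad m_a=S^z_{a'}+S^z_{a''}.$$

Here $Q_a$ projects onto the triplet. Consider the Hamiltonian

$$V_{\rm line}(f)=\Lambda\Big(fm_h+N_v+\sum_j\alpha_jQ_j+\sum_j\beta_j\,\mathbf L_j\cdot\mathbf L_{j+1}\Big)+g\,\mathbf L_h\cdot\mathbf L_1-\sqrt2\,\theta\,(\mathbf S_u+\mathbf S_v)\cdot\mathbf L_h,$$

and let $\Gamma_{\rm line}=N_u+N_v+Q_h+\sum_jQ_j$.

Regard a singlet as an empty site, and a triplet as a particle with *colour* $m_a\in\{+,0,-\}$. An up spin on $u$ or $v$ is a particle of colour $+$. The *colour word* of a basis state lists the colours of its particles in the order $u,v,h,1,\dots,\ell$.

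XY dynamics of singlet–triplet excitations is known from methylene chains [23]. The separation of colour from motion is familiar from the infinite-$U$ Hubbard chain [24].

**Lemma 6.** *The secular part of $V_{\rm line}(f)$ with respect to $\Gamma_{\rm line}$ preserves the colour word. On the states with any fixed word beginning $+++$, it equals $H_{\rm line}(f)$ at the corresponding particle number.*

*Proof.* Let $|{\rm s}\rangle=(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle)/\sqrt2$. The vectors $|\nu\rangle=L^\nu|{\rm s}\rangle$, $\nu=x,y,z$, are an orthonormal basis of the triplet. Since $\mathbf L$ is odd under exchange of the two spins,

$$L^\nu=|\nu\rangle\langle{\rm s}|+|{\rm s}\rangle\langle\nu| .$$

The secular part of $\mathbf L_a\cdot\mathbf L_b$ is therefore $\sum_\nu|\nu,{\rm s}\rangle\langle{\rm s},\nu|+{\rm h.c.}$ This moves a particle of any colour to an empty neighbouring rung with amplitude one.

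Also $L^+|{\rm s}\rangle=-\sqrt2\,|{\uparrow\uparrow}\rangle$. The secular part of $-\sqrt2\,\mathbf S_u\cdot\mathbf L_h$ is thus $\sigma_u^-|{\uparrow\uparrow}\rangle\langle{\rm s}|_h+{\rm h.c.}$, and likewise for $v$. These terms move particles of colour $+$ with amplitude one. The remaining terms commute with $\Gamma_{\rm line}$.

A particle can pass another only by hopping between $u$ and $h$ while $v$ is occupied. Both particles then have colour $+$, so the word is preserved.

If the word begins with $+++$, any particle on $u$, $v$ or $h$ has colour $+$, because it is among the first three. Hence every occupation pattern with the right particle number corresponds to exactly one state, no hop is forbidden by colour, and $m_h$ is the occupation of $h$. The matrix elements are those listed for (4). ∎

**The clock.** We use a version of Feynman's cursor computer [25] in which all conditions are enforced by two-spin energy penalties. A *register* is a set of spins with a graph on it. A configuration is *one-hot* if each register has exactly one up spin. A *move* shifts one up spin along an edge of its register.

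**Lemma 7.** *For each $d\ge1$ one can construct registers with $O(d+\log M)$ spins in total, an integer $G=O(d+\log M)$, a one-hot starting configuration, and polynomials $E$ and $\hat f$ in the $N_a$, with the following properties. Put $\Omega=3G2^d$ and $X=2\Omega\tau$.*

1. *$E$ is quadratic, with integer coefficients of size $O(G)$. Its quadratic terms join different registers. It is nonnegative on one-hot configurations.*
2. *Among the one-hot configurations with $E=0$, those reachable from the start by moves form a cycle $x=0,\dots,X-1$, with the start at $x=0$.*
3. *$\hat f$ is linear, with coefficients at most $M$. On the cycle it takes integer values in $[0,2M)$, and $\hat f(x)=f_\sigma$ for $2\Omega\sigma\le x<2\Omega(\sigma+1)-6G$.*

*Proof.* Take a binary counter $t$ modulo $2^d\tau$, and set $f(t)=f_{\lfloor t/2^d\rfloor}$. Each bit of $f(t)$ is a bit of $t$ or the AND of two bits of $t$. Add *display* bits and $O(d+\log M)$ work bits.

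We first give a circuit of $G=O(d+\log M)$ NOT, CNOT and Toffoli gates that maps

$$(t,f(t),0)\mapsto(t+1,f(t+1),0).$$

Compute $f(t)\oplus f(t+1)$ into work bits, add it to the display with CNOTs, uncompute it, and increment $t$. This takes a constant number of ripple-carry increments or decrements and evaluations of $f$, each of linear size. The display changes only in the last of the $2^d$ passes belonging to a slot.

Represent bit $i$ by a register whose graph is the path $(i,0)-(i,*)-(i,1)$. One further register, the *cursor*, has a spin $[k]$ for each gate $k\in\mathbb Z_G$. For each assignment $z$ of the at most three bits of gate $k$, join $[k]$ to $[k+1]$ by a separate path, called a *rail*.

- If the gate fixes $z$, the rail has five inner spins. Each *requires* the values $z$.
- If the gate changes $z$ to $z'$, the rail has three inner spins. The first requires $z$ and the third requires $z'$. The middle one requires only the control values in $z$, and it *unlocks* the target bit.

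With $c$ running over cursor spins, define

$$E=\sum_cN_c\!\!\sum_{(i,y)\text{ required by }c}\!\!\big(1-N_{(i,y)}\big)+\sum_iN_{(i,*)}\Big(1-\!\!\sum_{c\text{ unlocks }i}\!\!N_c\Big).$$

Property 1 holds. On one-hot configurations, $E=0$ means that all requirements of the cursor's position are met, and that a bit is at $*$ only if that position unlocks it.

Consider the moves that keep $E=0$. From $[k]$, exactly one forward rail is open. Exactly one backward rail is open as well, since gate $k-1$ is a bijection. On a five-spin rail only the cursor can move. On a three-spin rail the only route is this: the cursor reaches the middle spin, the target passes through $*$ to its new value, and the cursor goes on.

Every reachable configuration therefore has exactly two neighbours, and each gate takes six moves. Start at $[0]$ with all bits zero. The first return occurs after $2^d\tau$ passes, that is, after $6G2^d\tau=X$ moves. This proves property 2. Property 3 holds with $\hat f=\sum_i2^iN_{(i,1)}$, summed over the display bits. ∎

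**The full Hamiltonian.** Add one *probe* spin $p$. The head consists of $p$, the clock, $u$, $v$, $h'$ and $h''$. Let $n_0$ be its size, so that $n=n_0+2\ell$.

The *reference configuration* has the clock at its start and $u,v,h',h''$ up. Let $D$ count the head spins, other than $p$, that differ from it. This is a linear function of the $N_a$, to which the hub contributes $1-m_h$. Give the registers $\mathcal R$ distinct labels $\nu_{\mathcal R}=3,4,\dots$, and define

$$\begin{aligned}
\Gamma_1&=\Gamma_{\rm line}+2N_p+\sum_{\mathcal R}\nu_{\mathcal R}\sum_{a\in\mathcal R}N_a,\\
\Gamma_2&=E+(1-N_p)D,\\
V&=\Omega\sum_{\text{register edges }ab}\big(2\,\mathbf S_a\cdot\mathbf S_b+N_a+N_b-\tfrac12\big)+V_{\rm line}(\hat f).
\end{aligned}$$

Both $\Gamma_1$ and $\Gamma_2$ have integer spectrum. The bracket in $V$ equals $\sigma_a^+\sigma_b^-+\sigma_a^-\sigma_b^++2N_aN_b$, so on one-hot configurations it is a pure move.

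The only anisotropic couplings are the products $S^z_aS^z_b$ in $\Gamma_2$ and in $\hat fm_h$. Let $\operatorname{iso}$ denote the replacement of each such product by $\mathbf S_a\cdot\mathbf S_b$. Our Hamiltonian is

$$H=\Delta_1\Gamma_1+\operatorname{iso}(\Delta_2\Gamma_2+V).\tag{5}$$

Up to an additive constant it has the form (1), and the rungs $1,\dots,\ell$ form the ladder of Theorem 1. The scales will be fixed in the order $\Lambda,\Omega,\Delta_2,\Delta_1$.

## 5 Reading out the Spectrum

**Selecting the probe.** Apply Lemma 3(b) to (5) with $\Gamma=\Gamma_1$ and $\kappa=2$.

The raising operator of the total spin of a rung has frequency $0$. The raising operators of $u$ and $v$ have frequency $1$, that of $p$ has frequency $2$, and those of register $\mathcal R$ have frequency $\nu_{\mathcal R}$. The component of $F^+$ with frequency $2$ is therefore $\sigma_p^+$.

Each flip-flop term introduced by $\operatorname{iso}$ joins two of these objects with different frequencies. The hub enters such terms only through its total spin. Hence none of them is secular. The secular part is $\Delta_2\Gamma_2+V'$, where $V'$ is $V$ with $V_{\rm line}$ replaced by its secular part from Lemma 6. Thus

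$$\big|I(2\Delta_1)-I_{\Delta_2\Gamma_2+V',\,\sigma_p^+}(0)\big|\le\frac{2n\big(\gamma+2\|\operatorname{iso}(\Delta_2\Gamma_2+V)\|\big)^2}{\gamma\Delta_1}.\tag{6}$$

**Selecting the starting state.** Apply Lemma 3(b) again, with $\Gamma=\Gamma_2$ and $\kappa=0$. Since $[\Gamma_2,\sigma_p^+]=-D\sigma_p^+$, the selected component is $\sigma_p^+\Pi$, where $\Pi$ projects onto $D=0$. Let $V''$ be the secular part of $V'$, and put $I_*=I_{V'',\,\sigma_p^+\Pi}(0)$. Then

$$\big|I_{\Delta_2\Gamma_2+V',\,\sigma_p^+}(0)-I_*\big|\le\frac{2(\gamma+2\|V'\|)^2}{\gamma\Delta_2}.\tag{7}$$

The invalid clock states are now accounted for. They are present in the sample, but their lines lie at other frequencies.

The operator $V''$ conserves $N_p$ and the number of up spins in each register. On $\ker\Gamma_2$ it is the compression of $V'$ to that kernel. We examine it on one-hot states for the two values of $N_p$.

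*Probe down.* Here $\Gamma_2=E+D$ with $E\ge0$, so the kernel is exactly $D=0$. The head is frozen in the reference configuration, and only the ladder evolves. Every colour word begins with $+++$.

By Lemma 6, an eigenbasis $\{\varphi\}$ is given by the occupation patterns of the data and marker modes, each combined with a colour word. The energies $E_\varphi$ are integer multiples of $\Lambda$. In the site occupation basis, these vectors are real.

A pattern with $k$ particles in the ladder occurs with $3^k$ words. The uniform average over the $4^\ell$ vectors $\varphi$ therefore gives that pattern weight $3^k/4^\ell$. This is its weight in $\rho$.

*Probe up.* Here $\Gamma_2=E$. By Lemmas 6 and 7, on the invariant subspace reached from the reference configuration with a fixed colour word, $V''$ equals

$$H_\uparrow=\Omega\sum_{x\in\mathbb Z_X}\big(|x+1\rangle\langle x|+{\rm h.c.}\big)+\sum_{x\in\mathbb Z_X}|x\rangle\langle x|\otimes H_{\rm line}(\hat f(x)).$$

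Equation (2) now gives the exact formula

$$I_*=-\gamma\,2^{-n_0}4^{-\ell}\sum_\varphi\operatorname{Im}\langle0,\varphi|(i\gamma+E_\varphi-H_\uparrow)^{-1}|0,\varphi\rangle.\tag{8}$$

**Going around the ring.** At the centre of its band, the clock moves at speed $2\Omega$ and so runs the schedule. Ballistic clocks go back to Feynman [25]; see also [26, 27]. We need a version for the resolvent, with an error small compared with $1/\Omega$.

**Lemma 8.** *Let $X=2\Omega\tau$ be a multiple of four, and let*

$$\mathcal H=\Omega\sum_{x\in\mathbb Z_X}\big(|x+1\rangle\langle x|+{\rm h.c.}\big)+\sum_{x\in\mathbb Z_X}|x\rangle\langle x|\otimes W_x .$$

*Suppose that the $W_x$ are Hermitian, that $\|W_x\|\le w$, and that $W_x\ne W_{x-1}$ for at most $c$ values of $x$. Set*

$$\eta=e^{-\gamma\tau},\qquad\delta=\frac{w+\gamma}{2\Omega},\qquad\xi=C_0\big((c+1)\delta+X\delta^2\big),$$

*where $C_0\geq1$ is a sufficiently large absolute constant. Let $U_+=\prod_{x=0}^{X-1}e^{-iW_x/2\Omega}$, and let $U_-$ be the product in the opposite order. If $\eta,\xi\le\frac12$, then*

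$$\Big\|\,2i\Omega\,\langle0|(i\gamma-\mathcal H)^{-1}|0\rangle-1-\sum_{k\ge1}\eta^k\big(U_+^k+U_-^k\big)\Big\|\le8\xi .$$

*Proof.* Extend $W_x$ periodically to $\mathbb Z$. Put $a_x=(i\gamma-W_x)/2\Omega$, so that $\|a_x\|\le\delta$.

Fix a source $y$. Define operators $Y_x$ by $Y_y=1$ and

$$Y_{x+1}=e^{ia_x}Y_x\quad(x\ge y),\qquad Y_{x-1}=e^{ia_{x-1}}Y_x\quad(x\le y).$$

Then $\|Y_x\|=e^{-\gamma|x-y|/2\Omega}$. In particular, the sum of $\|Y_x\|$ over any residue class modulo $X$ is at most $2/(1-\eta)\le4$.

Set $\chi_x=(-i)^{|x-y|}Y_x/(2i\Omega)$, and consider the residual

$$r_x=(i\gamma-W_x)\chi_x-\Omega(\chi_{x+1}+\chi_{x-1})-\delta_{xy}.$$

For $x>y$,

$$r_x=\frac{(-i)^{x-y}}{2i}\big[2a_x+i\big(e^{ia_x}-e^{-ia_{x-1}}\big)\big]Y_x .$$

For $x<y$, the prefactor has the same modulus and the bracket is $2a_x+i(e^{ia_{x-1}}-e^{-ia_x})$. In both cases the bracket equals $a_x-a_{x-1}+O(\delta^2)$. At the source,

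$$r_y=\frac1{2i}\big[2a_y+i\big(e^{ia_y}+e^{ia_{y-1}}\big)\big]-1=O(\delta).$$

Consequently $\sum_{x\in\mathbb Z}\|r_x\|\le\xi$.

Periodize by setting $\Psi_{xy}=\sum_{k\in\mathbb Z}\chi_{x+kX}$. Doing this for every source $y$ gives a block matrix with

$$(i\gamma-\mathcal H)\Psi=1+\mathcal E,\qquad\|\Psi_{xy}\|\le2/\Omega,\qquad\sum_x\|\mathcal E_{xy}\|\le\xi .$$

The exact resolvent $\mathcal G=(i\gamma-\mathcal H)^{-1}$ satisfies $\mathcal G=\Psi-\mathcal G\mathcal E$. Its largest block norm $\lambda$ obeys $\lambda\le2/\Omega+\xi\lambda$, so $\lambda\le4/\Omega$. Hence $\|\mathcal G_{00}-\Psi_{00}\|\le4\xi/\Omega$. Finally, $(-i)^X=1$ gives

$$2i\Omega\Psi_{00}=1+\sum_{k\ge1}\eta^k(U_+^k+U_-^k).\qquad∎$$

**Proof of hardness in Theorem 1.** Choose $\gamma=\lceil\ln(1/\varepsilon)\rceil/\tau$, so that $\varepsilon/3\le\eta\le\varepsilon$. Apply Lemma 8 to each term of (8), with

$$W_x=H_{\rm line}(\hat f(x))-E_\varphi .$$

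We may take $w=O(\Lambda M^2)$ with $w\geq1$, and $c\le(6G+1)\tau$. Since $\Omega=3G2^d$,

$$\xi=O\big(\tau(w+\gamma)^2\,2^{-d}\big).$$

None of $\tau,w,\gamma$ depends on $d$. We can therefore choose $d=O(\log s)$ such that

$$\xi\le\eta\varepsilon\qquad\text{and}\qquad2\tau w2^{-d}\le\varepsilon .$$

The $W_x$ are real symmetric, so $U_-=U_+^{\mathsf T}$. As $\varphi$ is real, $\langle\varphi|U_-|\varphi\rangle=\langle\varphi|U_+|\varphi\rangle$. The shift by $E_\varphi$ contributes the phase $e^{iE_\varphi\tau}=1$.

By Lemma 7, $\hat f(x)$ differs from the schedule at no more than $6G\tau$ positions. Each changes one factor of $U_+$ by at most $w/\Omega$. It follows that

$$\|U_+-U_{\rm line}\|\le6G\tau w/\Omega=2\tau w2^{-d}\le\varepsilon .$$

The terms with $k\ge2$ in Lemma 8 have total norm at most $4\eta^2$. Put $I_0=\gamma2^{-n_0}/(2\Omega)$. Equation (8) and Lemma 5 give

$$\big|I_*-I_0(1+2\eta\mu)\big|\le I_0\big(2\eta\cdot3\varepsilon+4\eta^2+8\xi\big)\le18\,I_0\eta\varepsilon .$$

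Because $n_0=O(d+\log M)=O(\log s)$, the quantity $I_0\eta\varepsilon$ is inverse-polynomial. Choose a polynomially bounded integer $\Delta_2$ so that (7) is at most $2I_0\eta\varepsilon$. Then choose a polynomially bounded integer $\Delta_1$ so that the same holds for (6).

Finally, round the parameters of $H$ to rationals, keeping zeros at zero. By the resolvent identity in (2), replacing $H$ by $\tilde H$ changes $I$ by at most $n\|H-\tilde H\|/\gamma$. Inverse-polynomial rounding keeps this below $2I_0\eta\varepsilon$. Altogether,

$$\big|I(2\Delta_1)-I_0(1+2\eta\mu)\big|\le24\,I_0\eta\varepsilon .\tag{9}$$

Since $\mu_+-\mu_-=100\varepsilon$, the values of $I(2\Delta_1)$ in the two cases of the promise are separated by at least $152\,I_0\eta\varepsilon$. Choose rational thresholds $I_\pm$ in this gap, at least half its width apart.

Every step takes polynomial time, and all parameters are polynomially bounded. Moreover, $n\ge2(K-2)\ge2(s-2)$. Hence the head has $O(\log n)$ spins and $B$ is polynomial in $n$. ∎

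## 6 Challenges & Opportunities

Theorem 1 is a worst-case statement. The hard instances have couplings and shifts spread over several polynomially separated scales, and (9) is an inverse-polynomially small feature of the spectrum. We do not claim that they can be synthesized, or that the molecules of routine spectroscopy are hard. The theorem is consistent with the success of classical solvers in [8]. It shows that, unless DQC1 ⊆ BPP, any proof of their efficiency must use assumptions beyond the form of (1) and the high temperature of the sample.

Each ladder spin has at most five coupling partners, but a head spin can have $O(\log n)$. The probe, in particular, couples to the whole head. Whether hardness persists at constant degree everywhere remains open. So does hardness when the ratio of couplings to linewidth grows only slowly with $n$.

On the quantum side, the algorithm needs almost no state preparation. It also runs on a star-shaped processor such as that of [3] with a constant-factor increase in gate count, by swapping qubits through the centre. It does need gate errors that are small on the scale of the whole circuit. We therefore establish the complexity-theoretic requirement for a killer app, but not an advantage on a NISQ device with a fixed error rate.

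## 7 Conclusions

The proposal to seek quantum advantage in an inherently quantum problem from chemistry [2] can be made precise for NMR. Computing the standard liquid-state spectrum is exactly as hard as simulating the one-clean-qubit model, which was itself motivated by NMR computing [9]. No pulse sequence, cooling, many-body coupling or special observable is needed for this hardness. A single pulse on a hot sample with isotropic couplings is enough.

## References

[1] J. Preskill. Quantum computing in the NISQ era and beyond. *Quantum* 2, 79 (2018).

[2] P. R. Hegde et al. Beyond the buzz: Strategic paths for enabling useful NISQ applications. *Computing Frontiers* (2024). arXiv:2405.14561.

[3] M. G. Algaba et al. Co-design quantum simulation of nanoscale NMR. arXiv:2202.05792.

[4] D. Sels, H. Dashti, S. Mora, O. Demler and E. Demler. Quantum approximate Bayesian computation for NMR model inference. *Nat. Mach. Intell.* 2, 396 (2020).

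[5] T. E. O'Brien et al. Quantum computation of molecular structure using data from challenging-to-classically-simulate nuclear magnetic resonance experiments. arXiv:2109.02163.

[6] A. Burov, J. Baglio and C. Javerzac-Galy. Large circuit execution for NMR spectroscopy simulation on NISQ quantum hardware. arXiv:2512.14513.

[7] P. Stadler et al. Large-scale NMR simulation on a trapped-ion quantum computer. arXiv:2609.17102.

[8] K. R. Fratus et al. Can a quantum computer simulate nuclear magnetic resonance spectra better than a classical one? arXiv:2508.06448.

[9] E. Knill and R. Laflamme. Power of one bit of quantum information. *Phys. Rev. Lett.* 81, 5672 (1998).

[10] P. W. Shor and S. P. Jordan. Estimating Jones polynomials is a complete problem for one clean qubit. *Quantum Inf. Comput.* 8, 681 (2008).

[11] F. G. S. L. Brandão. Entanglement theory and the quantum simulation of many-body physics. arXiv:0810.0026.

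[12] C. Cade and A. Montanaro. The quantum complexity of computing Schatten $p$-norms. arXiv:1706.09279.

[13] Z. Ji, T. Li, C. Shao, X. Wang and Y. Zhang. DQC1-completeness of normalized trace estimation for functions of log-local Hamiltonians. arXiv:2604.01519.

[14] D. Lowe, M. S. Kim, R. Bondesan and R. Hayakawa. Complexity of normalized persistence problems for topological data analysis and local Hamiltonians. arXiv:2607.03278.

[15] S. Roy Moulik and S. Strelchuk. DQC1-hardness of estimating correlation functions. arXiv:2411.05208.

[16] J. Jiang, N. Ju, O. Parekh, C. Rayudu and A. Zhao. Polynomial-time classical and quantum simulation of quantum impurity models. arXiv:2610.02167.

[17] A. Trowbridge. Complexity of real-time quantum impurity dynamics. arXiv:2612.39674.

[18] S. Lloyd. Universal quantum simulators. *Science* 273, 1073 (1996).

[19] D. J. Brod and A. M. Childs. The computational power of matchgates and the XY interaction on arbitrary graphs. *Quantum Inf. Comput.* 14, 901 (2014).

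[20] A. Kay and P. J. Pemberton-Ross. Computation on spin chains with limited access. arXiv:0905.4070.

[21] D. Burgarth et al. Scalable quantum computation via local control of only two qubits. arXiv:0905.3373.

[22] K. G. Wilson. The renormalization group: Critical phenomena and the Kondo problem. *Rev. Mod. Phys.* 47, 773 (1975).

[23] K. F. Sheberstov. Aliphatic chains as one-dimensional XY spin chains. arXiv:2512.23759.

[24] M. Ogata and H. Shiba. Bethe-ansatz wave function, momentum distribution, and spin correlation in the one-dimensional strongly correlated Hubbard model. *Phys. Rev. B* 41, 2326 (1990).

[25] R. P. Feynman. Quantum mechanical computers. *Found. Phys.* 16, 507 (1986).

[26] S. P. Jordan. Fast quantum computation at arbitrarily low energy. arXiv:1701.01175.

[27] T. C. Mooney et al. Time independence does not limit information flow. II. The case with ancillas. arXiv:2505.18254.
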